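# Gevrey asymptotics for the splitting of the two-dimensional heteroclinic connection in the Hopf-zero bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Castejón and Seara computed the exponentially small splitting of the two-dimensional invariant manifolds in analytic Hopf-zero unfoldings, with relative error $O(1/|\log\mu|)$. We obtain the complete expansion. All logarithms are absorbed by one exponent, given by the eigenvalues of the two saddle-foci. What remains is a Gevrey-1 series in $\sqrt\mu$, whose optimal truncation has relative error $O(e^{-c/\sqrt\mu})$. The Gevrey order is sharp. We also determine the parameter region where the manifolds meet, and treat families with a finite rotational symmetry.

## 1. Results

Consider the real analytic family $X_{\mu,\nu}$ given by
$$
\begin{aligned}
\dot x&=(\nu-\beta z)x+(\alpha+\alpha_1\nu+\alpha_2\mu+\alpha_3z)y+f_1,\\
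\dot y&=-(\alpha+\alpha_1\nu+\alpha_2\mu+\alpha_3z)x+(\nu-\beta z)y+f_2,\\
\dot z&=-\mu+z^2+\gamma(x^2+y^2)+\gamma_3\mu^2+\gamma_4\nu^2+\gamma_5\mu\nu+f_3,
\end{aligned}\tag{1}
$$
where $\alpha,\beta,\gamma>0$ and $f_j=O_3(x,y,z,\mu,\nu)$. Fix $m\ge1$ such that the family commutes with the rotation by $2\pi/m$ about the $z$-axis. The choice $m=1$ imposes no restriction. Put
$$
\delta=\sqrt\mu,\qquad \kappa=\frac{\beta+1}{\gamma},\qquad 
\mathcal E=\delta^{-1-2/\beta}e^{-m\pi\alpha/(2\beta\delta)},\qquad I=\int_{-1}^1(1-t^2)^{1/\beta}dt .
$$

For small $\delta>0$ and small $\nu/\delta$ there are saddle-foci $S_\pm$ near $(0,0,\pm\delta)$. Let $\lambda_\pm$ be their real eigenvalues, and $\rho_\pm+i\omega_\pm$ their eigenvalues with positive imaginary part. The surfaces $W^u(S_-)$ and $W^s(S_+)$ first meet the plane $z=\delta\tanh\beta u$ in curves with polar equations $r=r^{u}(\theta)$ and $r=r^{s}(\theta)$. The splitting is
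$$D(u,\theta;\mu,\nu)=r^u-r^s.$$
Its zeros give the *primary* heteroclinic orbits.

### Previous results

The best formula I know is [2, Theorem 1.1], which builds on [1]. It has $m=1$ and holds along a curve $\nu=O(\mu)$, with $\nu=0$ in the conservative case:
$$
D=\frac{\mathcal E}{\sqrt\kappa}\cosh^{1+2/\beta}(\beta u)\Big[\mathcal C_1^*\cos(\theta+\bar\vartheta)+\mathcal C_2^*\sin(\theta+\bar\vartheta)+O\Big(\frac1{|\log\mu|}\Big)\Big].\tag{2}
$$
Here $\bar\vartheta(u,\mu)$ is an explicit phase and the $\mathcal C_j^*$ are Stokes constants.

Assuming that the relevant Stokes constants are nonzero, Baldomá, Ibáñez and Seara [3] deduced the existence of Shilnikov orbits, and of at least two heteroclinic orbits in an exponentially thin parameter region. For the one-dimensional connection, nonvanishing of the Stokes constant has been verified in examples with computer assistance [4]. Complete splitting expansions are known for some area-preserving maps [5, 6], where their Gevrey-1 character was observed numerically [7].

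### New results

Call a function $F(\delta)$ **Gevrey** if there are coefficients $F_k$ and a constant $K$ such that
$$
\Big|F(\delta)-\sum_{k<n}F_k\delta^k\Big|\le K^{n+1}n!\,\delta^n\qquad(n\ge0,\ 0<\delta<\delta_0),
$$
uniformly in any other variables. Truncation at $n\approx1/(K\delta)$ leaves an error $O(e^{-c/\delta})$. Adding a term $O(e^{-c/\delta})$ preserves the property and the coefficients.

**Theorem 1.** Fix $U>0$. There are $\sigma_0,\delta_0,c>0$ such that the following holds for $0<\delta<\delta_0$, $|\nu|\le\sigma_0\delta$ and $|u|\le U$.

**(a)** Primary heteroclinic orbits exist exactly when $\nu$ lies in a nonempty interval $[\nu_-(\mu),\nu_+(\mu)]$. Let $\nu_0$ be its midpoint, and set, at $\nu=\nu_0$,
$$
\chi=\frac2\beta+\frac{\lambda_-+im\omega_-}{2\rho_-}+\frac{\lambda_++im\omega_+}{2\rho_+}.
$$
Then $\nu_0$ and $\chi$ are Gevrey, with only even powers of $\delta$. Moreover $\nu_0=O(\mu)$ and $\chi=i\chi_0+O(\mu)$ with $\chi_0\in\mathbb R$.

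**(b)** One has
$$
D=(\nu-\nu_0)\,B(u,\theta,\nu/\delta,\delta)+\mathcal E\,\operatorname{Re}\Big[\delta^{\chi}e^{im(\theta+\alpha u/\delta)}A(u,\theta,\delta)\Big],\tag{3}
$$
with $B\ge c$. The functions $A$ and $B$ extend holomorphically to $|\operatorname{Im}\theta|<1/4$ and are Gevrey there. The leading coefficient of $A$ is
$$A_0=\kappa^{-1/2}\,C\,\cosh^{1+2/\beta}(\beta u)\,e^{i\phi(u)},$$
where $\phi$ is real and $C\in\mathbb C$ depends only on $X_{0,0}$.

**(c)** There is a Gevrey function $\mathcal W$ such that
$$\nu_+-\nu_-=\mathcal E\,\delta^{\operatorname{Re}\chi}\,|\mathcal W(\delta)|,\qquad |\mathcal W_0|=\frac{2\beta|C|}{\kappa I}.$$

**(d)** If $C\ne0$, there are exactly $2m$ primary heteroclinic orbits for $\nu_-<\nu<\nu_+$, all transverse. For $\nu=\nu_\pm$ there are exactly $m$, all quadratic tangencies. The functions $\nu_\pm$ are then analytic for $\mu>0$.

**(e)** If $X_{\mu,0}$ is divergence free, then $0\in[\nu_-,\nu_+]$ and $\nu_0=O(e^{-c/\delta}\mathcal E)$. Thus at $\nu=0$ the first term of (3) can be absorbed into $A$.

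Part (e) covers the conservative one-parameter families of [2]: add $\nu(x\partial_x+y\partial_y)$ to such a family.

**Theorem 2.** Fix $m,\alpha,\alpha_3,\beta,\gamma$.

**(a)** Consider the Banach space of real, $\mathbb Z_m$-equivariant triples $f=O_3(x,y,z)$ that are bounded and holomorphic on a fixed polydisc. The function $C$ is continuous on this space, real analytic on finite-dimensional affine subspaces, and nonzero on an open dense set. For $\beta=1$ the same holds in the divergence-free subspace.

**(b)** Suppose $\alpha_3\neq0$ or $2/\beta\notin\mathbb Z$. In (1) take
$$\alpha_1=\alpha_2=\gamma_3=\gamma_4=\gamma_5=0,\qquad f=\big(0,\,0,\,\epsilon(x^2+y^2)\operatorname{Re}(x+iy)^m\big).\tag{4}$$
For almost every real $\epsilon$, the coefficients $A_k(0,0)$ satisfy no bound $K^{k+1}(k!)^g$ with $g<1$. In particular, the series diverges.

For $m=1$, comparing amplitudes in (2) and (3) gives $|C|=|\mathcal C_1^*+i\mathcal C_2^*|$. Keeping only $A_0$ and $\chi_0$ already improves the error $O(1/|\log\mu|)$ to $O(\sqrt\mu)$. Optimal truncation makes it exponentially small. For $m\ge2$ the constants in (2) vanish by symmetry, while (3) generically gives the true size of the splitting. I do not decide whether $C\neq0$ for a prescribed vector field.

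**Method.** We use Neishtadt's averaging [8] (see also [9]), and Lazutkin's idea, used in [1, 2, 5], of reading a small Fourier coefficient in the complex domain. Instead of matching with an inner equation, we read the $m$-th coefficient at $|z|\asymp1/N$ after $N$ averaging steps, for every $N\lesssim1/\delta$. Each reading is exponentially close to a function holomorphic in a full disc around $\mu=0$. This forces the Gevrey expansion.

## 2. Two tools

Throughout, $K$ and $c$ are positive constants independent of $N,\delta,\nu$, which may change from line to line. The integer $N$ is large, and $|\delta|<c/N$.

A quantity depending on $N$ is **negligible at scale $s$**, where $s\le K/N$, if for every $l$ it is uniformly bounded by $e^{-N}s^l$ once $N\ge N(l)$. Multiplication by constants or by fixed powers of $1/s$ preserves this property. Hence so do the Cauchy estimates used below.

We use the two-constants theorem [11]. Suppose $g$ is holomorphic, $|g|\le M_1$ on a plane domain, and $|g|\le M_0\le M_1$ on a closed subset. Then $|g|\le M_0^{w}M_1^{1-w}$, where $w$ is the harmonic measure of the subset. For a segment, $w$ tends to $1$ at each of its points inside the domain, endpoints included.

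**Lemma 1.** Let $F_N$, $N\ge N_0$, be holomorphic on $|\delta|<c/N$, with $|F_N|\le e^{KN}$. Suppose $|F_{N+1}-F_N|\le Ke^{-cN}$ for real $0<\delta<c/(N+1)$. For any sufficiently small $c_*>0$, put $N(\delta)=\lfloor c_*/\delta\rfloor$. Then $F_{N(\delta)}(\delta)$ is Gevrey, and its coefficients are the limits of the Taylor coefficients of $F_N$.

*Proof.* Put $g_{N_0}=F_{N_0}$ and $g_N=F_N-F_{N-1}$. The two-constants theorem in the variable $N\delta$ gives $|g_N|\le Ke^{-cN/2}$ on $|\delta|\le2c_*/N$. By Cauchy's estimates, the $k$-th Taylor coefficients of the $g_N$ have a convergent sum $a_k$.

Let $t=N\delta/(2c_*)$. If $N\le N(\delta)$, then $t\le1/2$, and the Taylor remainder of order $n$ of $g_N$ is at most $2Ke^{-cN/2}t^n$. If $N>N(\delta)$, then $t>1/2$, and its Taylor polynomial of degree less than $n$ is at most $2Ke^{-cN/2}(2t)^n$. Therefore
$$\Big|F_{N(\delta)}-\sum_{k<n}a_k\delta^k\Big|\le2K(\delta/c_*)^n\sum_NN^ne^{-cN/2}\le K^{n+1}n!\,\delta^n.\qquad∎$$

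Multiply $X$ by $\alpha/(\alpha+\alpha_1\nu+\alpha_3z)$. This changes neither $D$ nor $\chi$. For complex $p=(x,y,z)$ and $q=(p,\mu,\nu)$, put
$$R=x^2+y^2,\qquad |p|=\max(|x+iy|,|x-iy|,|z|),\qquad |q|=\max(|p|,|\mu|^{1/2},|\nu|).$$
Real rotations are isometries for these norms. We now have $X=\alpha J+Q_{\mu,\nu}+O(|q|^3)$, where
$$J=y\partial_x-x\partial_y,\qquad Q_{\mu,\nu}=(\nu-\beta z)(x\partial_x+y\partial_y)+(z^2-\mu+\gamma_4\nu^2+\gamma R)\partial_z .$$
The function $\mathcal H=R-\kappa(\mu-z^2)$ satisfies
$$Q\mathcal H=2z\mathcal H+2\nu R+2\kappa\gamma_4\nu^2z.\tag{5}$$

**Lemma 2.** There are real, $\mathbb Z_m$-equivariant changes of variable $\Phi_N(p;\mu,\nu)$, holomorphic on $|q|<c/N$, with $\Phi_N^*X=Y_N+E_N$ and the following properties.

- $Y_N$ commutes with all rotations.
- $|\Phi_N-p|+|Y_N-\alpha J-Q|\le K|q|^3$.
- $E_N$, $\Phi_{N+1}-\Phi_N$ and $Y_{N+1}-Y_N$ are negligible at scale $|q|$.
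- If $X_{\mu,\nu}$ preserves a rotation-invariant volume form, so does $\Phi_N(\cdot\,;\mu,\nu)$.

*Proof.* Start with $X_0=X$. Write $X_j=Y_j+E_j$, where $Y_j$ is the rotation average of $X_j$. Define
$$W_j=\frac1{2\pi\alpha}\int_0^{2\pi}(t-\pi)(e^{tJ})^*E_j\,dt,\qquad X_{j+1}=(e^{W_j})^*X_j,$$
and $\Phi_N=e^{W_0}\circ\dots\circ e^{W_{N-1}}$. These operations respect reality, symmetry and the volume form. Since $[W_j,\alpha J]=-E_j$,
$$X_{j+1}-Y_j=\int_0^1(e^{tW_j})^*\big[W_j,\;X_j-\alpha J-(1-t)E_j\big]\,dt .$$
By induction, $E_j$ and $W_j$ vanish to order $j+3$ in $|q|$.

Let $s_0=c_0/N$, and let $\|\cdot\|_j$ be the supremum on $|q|<(3-j/N)s_0$, for $j\le N+1$. As long as $\|X_j-\alpha J\|_j\le Ks_0^2$ and $\|E_j\|_j\le Ks_0^3$, Cauchy's estimates give
$$\|X_{j+1}-Y_j\|_{j+1}\le K(N/s_0)s_0^2\|E_j\|_j=Kc_0\|E_j\|_j .$$
Both $E_{j+1}$ and $Y_{j+1}-Y_j$ are bounded by twice this quantity. For small $c_0$ the induction therefore closes, and $E_j$, $W_j$ and $Y_{j+1}-Y_j$ are $O(4^{-j}s_0^3)$.

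Apply Schwarz's lemma along $\zeta\mapsto(\zeta p,\zeta^2\mu,\zeta\nu)$. Summing over $j$ gives the second property. The quantities in the third are at most $K4^{-N}(|q|/s_0)^{N+3}$, which is negligible because $4>e$. ∎

## 3. The symmetric model

In cylindrical coordinates $Y_N$ reads $\dot R=Ra$, $\dot\theta=-\omega$, $\dot z=b$. The functions $a,\omega,b$ are holomorphic in $(R,z,\mu,\nu)$, and
$$a=2(\nu-\beta z)+O(|q|^2),\quad \omega=\alpha+O(|q|^2),\quad b=z^2-\mu+\gamma_4\nu^2+\gamma R+O(|q|^3).$$
Write $s=|z|+|\delta|$.

**Lemma 3.** For $s<c/N$ there are real holomorphic functions $\nu_N(\mu)=O(\mu)$ and $h_N(z,\mu)$ such that $\Gamma_N=\{R=h_N\}$ is invariant under $Y_N$ at $\nu=\nu_N$. Moreover
$$h_N=(\kappa+O(s))\Pi,\qquad v:=b|_{\Gamma_N}=(\beta+O(s))\Pi,\qquad \Pi=(z-z_-)(z_+-z).$$
The roots $z_\pm=\pm\delta+O(\delta^2)$ are holomorphic in $\delta$ and are exchanged by $\delta\mapsto-\delta$. When $N$ increases by one, $\nu_N$ and $z_\pm$ change negligibly at scale $|\delta|$, while $h_N/\Pi$ and $v/\Pi$ change negligibly at scale $s$.

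*Proof.* For any $s_0\le c/N$, scale $z,\nu$ by $s_0$ and $R,\mu$ by $s_0^2$. On a large fixed polydisc, the scaled $a,b$ are $O(s_0)$-close to their leading parts. For small scaled $\mu,\nu$, Weierstrass preparation gives $b=-\Pi b_0+Rb_1$. Here $-\Pi$ is a monic quadratic in $z$, and
$$\Pi=\mu-\gamma_4\nu^2-z^2+O(s_0),\qquad b_0=1+O(s_0),\qquad b_1=\gamma+O(s_0).$$

With $h=g\Pi$, the invariance equation $bh'=ha$ becomes
$$(gb_1-b_0)(g\Pi)'-ga=0,$$
where $a$ and $b_1$ are evaluated at $R=g\Pi$. Without the $O(s_0)$ terms, $(g,\nu)=(\kappa,0)$ solves this for every $\mu$. At $\mu=0$ the linearization at this solution is
$$(\hat g,\hat\nu)\mapsto-\beta z^2\hat g'-2(\beta+1)z\hat g-2\kappa\hat\nu .$$
It sends $z^n$ to $-(\beta n+2\beta+2)z^{n+1}$. It is thus an isomorphism from $\{\sum(n+1)|\hat g_n|<\infty\}\times\mathbb C$ onto the algebra of power series with summable coefficients.

The implicit function theorem gives a locally unique solution $(\kappa,0)+O(s_0)$ for scaled $\mu$ in a fixed disc. It is holomorphic in $\mu$ and Lipschitz in $(a,b)$. By uniqueness it is real, and after undoing the scaling it is independent of $s_0$.

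Taking $s_0\asymp s$ gives the estimates. In particular $\Pi=\mu-z^2+O(\mu)z+O(\mu^2)$, which gives the assertions about $z_\pm$. ∎

By **$N$-coordinates** we mean those given by $\Phi_N(\cdot\,;\mu,\nu_N(\mu))$. Let $\mathcal H_N$ be the function $R-h_N$ of the $N$-coordinates, expressed in the original coordinates.

The graph invariance equation, linearized at $\Gamma_N$, is $\partial_z\Delta=\varpi\,\partial_\theta\Delta+\Lambda\Delta$, where on $\Gamma_N$
$$\varpi=\frac\omega v=\frac{\alpha/\beta+O(s)}{\Pi},\qquad 
\Lambda=\frac{\partial_R(Ra)-h_N'\partial_Rb}{v}=\frac{2z/\beta+O(s^2)}{\Pi}.\tag{6}$$
At $z_\pm$, the identity $vh_N'=h_Na$ gives $v'=a$. Since also $v'=\partial_zb+h_N'\partial_Rb$, we get $\partial_R(Ra)-h_N'\partial_Rb=\partial_zb$ there. So the residues of $\Lambda+im\varpi$ at $z_\pm$ are
$$e_\pm=\frac{\lambda^N_\pm+im\omega^N_\pm}{2\rho^N_\pm}=\mp\frac{im\alpha}{2\beta\delta}+O(1),\tag{7}$$
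in terms of the eigenvalues of $Y_N$.

The functions $\delta e_\pm$ are holomorphic in $\delta$, and $e_+(-\delta)=e_-(\delta)$. For real $\delta$ we have $\operatorname{Re}e_\pm=-1/\beta+O(\delta)$. Hence
$$\chi_N=e_-+e_++2/\beta$$
is bounded and holomorphic in $\mu$, and $\chi_N(0)$ is purely imaginary.

Write
$$\Lambda+im\varpi=\frac{e_-}{z-z_-}+\frac{e_+}{z-z_+}+G'(z),\qquad G(0)=0.$$
The function $G'$ is the Cauchy integral of the left side over a circle of radius $\asymp1/N$. The term $im\alpha/(\beta\Pi)$ contributes nothing to that integral. So $G'=O(N)$, and $G$ is bounded and holomorphic in $(z,\mu)$.

Now let $\delta>0$. Fix $\vartheta\in(\tanh\beta U,1)$, and put
$$\Omega=\big\{z:\ s<c_1/N,\ \ |\operatorname{Re}z|<\vartheta\sqrt{\delta^2+(\operatorname{Im}z)^2}\big\},$$
where the small constant $c_1$ will be fixed in Lemma 5. On $\Omega$ we have $\operatorname{Re}(\mu-z^2)\ge cs^2$. Define there
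$$\Theta=\int_0^z\varpi,\qquad P=\exp\int_0^z\Lambda=(1-z^2/\mu)^{-1/\beta}(1+O(s)),$$
$$H(z)=\big(i(z-z_-)\big)^{e_-}\big(i(z-z_+)\big)^{e_+}e^{G(z)}=H(0)P(z)e^{im\Theta(z)},$$
using principal branches in the lower half-plane. By (7),
$$S:=|H(0)|=|z_-|^{\operatorname{Re}e_-}|z_+|^{\operatorname{Re}e_+}e^{-\frac\pi2\operatorname{Im}(e_--e_+)}\asymp\delta\mathcal E .\tag{8}$$
Since $e_--e_+$ is odd in $\delta$, we also have $S/(\delta\mathcal E)\to1$ as $\delta\to0$ with $N$ fixed.

For $4|\delta|\le\eta\le c_1/(2N)$, the residue theorem and (6) give
$$
\begin{aligned}
\log H(-i\eta)&=G(-i\eta)+\frac1{2\pi i}\oint_{|\zeta|=\eta/2}(\Lambda+im\varpi)(\zeta)\log(\eta-i\zeta)\,d\zeta\\
&=-\frac{m\alpha}{\beta\delta}\arctan\frac\delta\eta+O(|\log\eta|).
\end{aligned}\tag{9}
$$
This formula extends $H(-i\eta)$ holomorphically to complex $|\mu|<\eta^2/16$, with the same estimate. That is the reason for our normalization of $H$.

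## 4. The invariant manifolds

Let $D_N$ be the splitting function of $(\Phi_N)_*Y_N$, with $\nu$ a free parameter. It vanishes at $\nu=\nu_N$.

**Lemma 4.** There is $\sigma_0>0$ with the following properties, where $\nu=\sigma\delta$.

1. $D/\delta$ is bounded and holomorphic for $|\operatorname{Im}\theta|<1$ and $|\sigma|<2\sigma_0$. There $D-D_N$ is negligible at scale $\delta$.
2. $D_N/\delta$ extends holomorphically to complex $|\delta|<c/N$.
3. Both $D/\delta$ and $D_N/\delta$ are $O(|\delta|)$-close to a function $D^0(u,\sigma)$ satisfying
$$D^0(u,0)=0,\qquad \partial_\sigma D^0(u,0)=\beta^{-1}\sqrt\kappa\,I\cosh^{1+2/\beta}\beta u.$$

*Proof.* Scale space by $\delta$ and time by $1/\delta$. The fields take the form $(\alpha/\delta)J+F$, with $F=Q_{1,\sigma}+O(\delta)$ on any fixed ball.

Near $(0,0,-1)$ put $\zeta=(x+iy,x-iy)$ and $w=z+1$. The equations are
$$\dot\zeta=M\zeta+G_1,\qquad \dot w=-2w+G_2,\qquad\text{with } |e^{tM}\zeta|=e^{\beta t}|\zeta|.$$
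On a ball of radius $r_0$, the map $(G_1,G_2)$ has size $O(r_0^2+\delta+|\sigma|)$ and Lipschitz constant $O(r_0+\delta+|\sigma|)$. Fix a small $r_0<1/4$, and then take $\sigma_0$ and $\delta$ small. For $|\zeta_0|<r_0/2$, the equations
$$\zeta(t)=e^{tM}\zeta_0+\int_0^te^{(t-t')M}G_1\,dt',\qquad w(t)=\int_{-\infty}^te^{-2(t-t')}G_2\,dt'\qquad(t\le0)$$
define a contraction on functions with values in the ball, uniformly in $\delta$. This gives the complex local unstable manifold as a graph over $\zeta_0$. It is holomorphic in parameters and Lipschitz in $F$, and its backward orbits stay in the ball. The stable manifold is treated in the same way.

The sections $|u|\le U$ are reached in bounded time. Over such times the flow, composed with the opposite rotation, is close to the flow of $Q_{1,\sigma}$ and Lipschitz in $F$. This follows from Gronwall's inequality, uniformly in $\delta$. For $Q_{1,0}$ both manifolds lie on $R=\kappa(1-z^2)$. The implicit function theorem now gives item 1 and the closeness in item 3, with $D^0$ the splitting of $Q_{1,\sigma}$.

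Integrate (5) along $z=\tanh\beta t$ with the integrating factor $\cosh^{-2/\beta}\beta t$. At $\sigma=0$ this gives
$$\partial_\sigma(R^u-R^s)=2\kappa\beta^{-1}I\cosh^{2/\beta}\beta u.$$
Dividing by $2r=2\sqrt\kappa/\cosh\beta u$ gives $\partial_\sigma D^0$.

Finally, $Y_N-\alpha J$ has the same invariant surfaces as $Y_N$. Its scaled version is holomorphic in complex $\delta$, and so is the scaled $\Phi_N$. Applying the construction to this field proves item 2, and item 3 for complex $\delta$. ∎

After reducing $\sigma_0$, we have $\partial_\nu D\ge c$ for real arguments. Also $D$ is negligible at $\nu=\nu_N$. So $D(0,\theta;\mu,\cdot)$ has a unique zero $\hat\nu(\theta,\mu)$. Set $\nu_-=\min_\theta\hat\nu$ and $\nu_+=\max_\theta\hat\nu$. Primary heteroclinic orbits exist exactly for $\nu\in[\nu_-,\nu_+]$, and
$$\nu-\nu_N\ \text{ is negligible at scale }\delta\ \text{ for all }\nu\in[\nu_-,\nu_+].\tag{10}$$

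**From now on $\nu\in[\nu_-,\nu_+]$, unless stated otherwise.** In $N$-coordinates, the true field then differs from $Y_N|_{\nu=\nu_N}$ by a term negligible at scale $\delta+|p|$.

**Lemma 5.** For small $c_1$, the two manifolds extend in $N$-coordinates to holomorphic graphs $R=R^{u,s}(z,\theta)$ over $\Omega\times\{|\operatorname{Im}\theta|<2\}$. The differences $R^{u,s}-h_N$ are negligible at scale $s$.

There is also a constant $T$ such that the backward orbit of each point of the unstable graph satisfies
$$|p(-t)|\le\frac K{t+1/s}\quad(0\le t\le T/\delta),\qquad |p(-t)-(0,0,-\delta)|\le\frac\delta4\quad(t\ge T/\delta).\tag{11}$$
The symmetric statement holds for the stable graph.

*Proof.* Work on the larger domain given by $2c_1$, some $\vartheta'\in(\vartheta,1)$, and $|\operatorname{Im}\theta|<3$. Take the point of $\Gamma_N$ over $(z,\theta)$, and put $\varsigma(t)=1/(t+1/s)$.

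*The model orbit.* Follow this point backwards under $Y_N$. Set $d=z_+-z_-$ and $w(t)=1/(z_+-z(-t))$. The shape of the domain gives
$$|w(0)|\asymp1/s,\qquad |\arg w(0)|\le3\pi/4.$$
While the orbit stays in the domain of Lemma 3, we have $\dot w=(\beta+O(1/N))(1-dw)$. Consequently
$$1-dw(t)=(1-dw(0))\,e^{-\beta dt(1+O(1/N))},\qquad |1-dw(0)|\le K,\tag{12}$$
and therefore
$$w(t)=w(0)e^{-\beta dt}+\frac{1-e^{-\beta dt}}d+O(t/N).$$

The first two terms make an angle of at most $3\pi/4$. For fixed $T$ and large $N$, it follows that $|w(t)|\ge c/\varsigma(t)$ on $[0,T/\delta]$. Hence $\delta+|z(-t)|\le K\varsigma(t)$. Choosing $c_1$ small, after $T$, keeps the orbit in the domain of Lemma 3.

The imaginary part of $\theta$ changes by $O(\int\varsigma^2)=O(s)$. So the whole model orbit is $O(\varsigma(t))$.

By (12), we can fix $T$ so large that the point at time $-T/\delta$ lies well inside the domain of the local unstable graph from Lemma 4. For $Y_N$ that graph is a piece of $\Gamma_N$, since both are holomorphic graphs over $(x,y)$ with the same real part.

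*The true orbit.* Move this point to the point of the true local unstable manifold with the same $(x,y)$. The displacement is negligible at scale $\delta$. Then flow forward by the true field for time $T/\delta$.

After removing the isometric rotation, the Lipschitz constant near the model orbit at time $-t$ is at most $K_1\varsigma(t)$. For $l>K_1+2$, Gronwall's inequality bounds the distance between the two orbits at time $-t$ by
$$K_le^{-N}\Big[\Big(\frac{\varsigma(t)}{\varsigma(T/\delta)}\Big)^{K_1}\delta^l+\int_t^{T/\delta}\Big(\frac{\varsigma(t)}{\varsigma(t')}\Big)^{K_1}\varsigma(t')^l\,dt'\Big]\le K_l'e^{-N}\varsigma(t)^{l-1}.\tag{13}$$
So the true orbit stays near the model orbit and satisfies (11).

Its endpoint is holomorphic in $(z,\theta)$, with cylindrical coordinates $(h_N(z),\theta,z)$ up to negligible terms. By Cauchy's estimates and contraction, the projection to $(z,\theta)$ can be inverted over the smaller domain. This gives $R^u$. Reversing time gives $R^s$. ∎

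## 5. Transport of the leading harmonic

Write $\Delta=R^u-R^s=\sum_{n\in m\mathbb Z}\Delta_n(z)e^{in\theta}$. Put $\eta_*=c_1/(12N)$, assume $\delta\le\eta_*/4$, and define
$$C_N=\frac{\Delta_m(0)}{H(0)},\qquad C_N^*=\frac{\Delta_m(-i\eta_*)}{H(-i\eta_*)},\qquad \bar\Delta=\Delta_0(0).$$
Below, a real part is taken for real $(z,\theta)$ and then extended holomorphically.

**Lemma 6.** We have $|C_N^*-C_N|\le Ke^{-N}(1+|C_N|)$ and $|\bar\Delta|\le KS(1+|C_N|)$. If $|\operatorname{Im}\theta|\le1/2$ and $z$ is within $\delta^{5/2}$ of $[-\delta\tanh\beta U,\delta\tanh\beta U]$, then
$$\Delta=P(z)\Big[\bar\Delta+2\operatorname{Re}\big(C_NH(0)e^{im(\theta+\Theta(z))}\big)\Big]+O\big(e^{-cN}S(1+|C_N|)\big).\tag{14}$$

*Proof.* Both graphs satisfy $\partial_zR=-(\dot\theta/\dot z)\partial_\theta R+\dot R/\dot z$, by continuation from real points. On and between them, $|\dot z|\asymp s^2$. Subtracting the two equations and using Lemma 5, we find that $\psi=\Delta/P$ satisfies
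$$\partial_z\psi=(\varpi+g_1)\partial_\theta\psi+g_2\psi,\tag{15}$$
with $g_1,g_2$ negligible at scale $s$ on $|\operatorname{Im}\theta|\le3/2$.

Restrict to $z=i\eta$ with $|\eta|\le6\eta_*$. The Fourier coefficients satisfy
$$\frac{d\psi_n}{d\eta}=-n\varpi(i\eta)\psi_n+F_n,\qquad F=i(g_1\partial_\theta\psi+g_2\psi).$$
The function $\tau(\eta)=\int_0^\eta\operatorname{Re}\varpi(i\eta')\,d\eta'$ is odd by reality, and $\tau'\ge1$ by (6). Define a weight and a norm by
$$W(\eta)=\exp\Big(m|\tau|+\frac m2\big(|\tau|-\tau(\eta_*)\big)_+\Big),\qquad \|\psi\|=\sum_n(1+|n|)e^{|n|}\sup_\eta\frac{|\psi_n|}W .$$
The norm is finite, and $\sum_ne^{|n|}\sup_\eta(|F_n|/W)\le e^{-N}\|\psi\|$.

Let $\psi^0$ solve the same equations with $F=0$. We require it to agree with $\psi$ at $\eta=0$ for $n=0,\pm m$, at $\eta=-6\eta_*$ for $n\ge2m$, and at $\eta=6\eta_*$ for $n\le-2m$.

Apply variation of constants from these points. For $|n|\le m$, the propagator from $\eta'$ to $\eta$, multiplied by $W(\eta')/W(\eta)$, has modulus at most $1$. For $|n|\ge2m$ its modulus is at most $e^{-|n||\tau(\eta)-\tau(\eta')|/4}$, whose integral is at most $4/|n|$. This recovers the derivative lost in $F$, and gives
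$$\|\psi-\psi^0\|\le Ke^{-N}\|\psi\|.\tag{16}$$

Since $|\Delta|\le1$ and $|P|^{-1}\le K\delta^{-2/\beta}$, the modes $|n|\ge2m$ of $\psi^0$ have total norm at most $K\delta^{-2/\beta}/W(6\eta_*)$. Now
$$W(6\eta_*)=e^{\frac{3m}2\tau(6\eta_*)-\frac m2\tau(\eta_*)},\qquad e^{-m\tau(\eta)}=\frac{S\,|P(-i\eta)|}{|H(-i\eta)|}.$$
Use (9), together with $0.9t\le\arctan t\le t$ for $0\le t\le1/4$. The norm of these modes is then at most
$$S\exp\Big(\frac{m\alpha}{\beta\eta_*}(0.25-0.45)+O(\log N)\Big)\le Se^{-cN}.\tag{17}$$

A primary heteroclinic orbit exists, so $\psi(0,\cdot)$ has a real zero. By (16) and (17),
$$|\bar\Delta|\le2S|C_N|+Se^{-cN}+Ke^{-N}\|\psi\|.$$
Also $\|\psi^0\|\le|\bar\Delta|+KS|C_N|+Se^{-cN}$. Combining these with (16) gives $\|\psi\|\le KS(1+|C_N|)$, and hence the bound on $\bar\Delta$.

Since $|(H/P)(-i\eta_*)|=S\,W(\eta_*)$, the mode $n=m$ of (16) gives the bound on $C_N^*-C_N$.

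At $z=0$, (16) and (17) give (14) on $|\operatorname{Im}\theta|\le1$. For the other values of $z$, follow the characteristic of (15) over the segment from $z$ to $0$. There $\operatorname{Im}\Theta=O(\delta^{1/2})$. Along the characteristic, $\theta+\Theta$ changes negligibly, and $\psi$ is multiplied by a factor negligibly close to $1$. This proves (14). ∎

## 6. Holomorphic approximation in the parameter

**Lemma 7.** There are functions $\tilde C_N(\mu)$, holomorphic for $|\mu|^{1/2}<c/N$ and bounded by $e^{KN}$, such that
$$|C_N^*-\tilde C_N|\le e^{-N}\qquad(0<\delta<c/N,\ \nu_-\le\nu\le\nu_+).$$
The construction of $\tilde C_N(0)$ uses only $X_{0,0}$.

*Proof.* By (9), there is a fixed integer $L$ with $|H(-i\eta_*)|^{-1}\le e^{(L-1)N}$. Put $N'=LN$. We will carry the more accurate surface $\Gamma_{N'}$ to $z=-i\eta_*$ by the flow.

*Construction.* Let $\varphi^t$ be the flow of $X_{\mu,\nu_{N'}(\mu)}$, with $\mu$ complex. For real $\theta$, let $p(w,\theta)$ be the point with $N$-coordinates $R=\eta_*^2(\kappa+w)$, $\theta$, $z=-i\eta_*$. Set
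$$g(w,\theta,\mu)=\eta_*^{-2}\,\mathcal H_{N'}\big(\varphi^{-T'/\eta_*}(p(w,\theta))\big).$$

Scale space by $\eta_*$ and time by $1/\eta_*$. The domain of $\mathcal H_{N'}$ then contains a ball of fixed radius. Apart from the rotation, the field is $Q_{0,0}+O(\eta_*+|\mu|/\eta_*^2)$.

On the cone $R=-\kappa z^2$, the backward $Q_{0,0}$-orbit from $z=-i$ is $z=1/(i-\beta t)$. Fix $T'$ so large that this orbit, and the orbits (11), are well inside that ball from scaled time $T'$ onwards. By (5) and Gronwall's inequality,
$$g=g_0(w)+O(\eta_*+|\mu|/\eta_*^2)$$
on a small fixed $w$-disc, where $g_0(0)=0$ and $g_0'(0)\ne0$.

For large $N$ and small $N|\delta|$, the function $g$ therefore has a unique zero $w^u(\theta,\mu)$ in a smaller fixed disc. This zero is holomorphic in $\mu$, and $|w-w^u|\le K|g(w)|$ on that disc. Define $w^s$ in the same way using forward time, and put
$$\tilde C_N=\frac{\eta_*^2}{2\pi H(-i\eta_*)}\int_0^{2\pi}(w^u-w^s)e^{-im\theta}d\theta .$$
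This is holomorphic in $\mu$ and bounded by $e^{KN}$. Since $\nu_N(0)=\nu_{N'}(0)=0$, its value at $\mu=0$ uses only $X_{0,0}$.

*Comparison.* Let $\delta>0$. The function $Y_{N'}(R-h_{N'})$ vanishes on $\Gamma_{N'}$, so it is divisible by $R-h_{N'}$. Together with (10) for $N'$, this gives
$$X_{\mu,\nu}\mathcal H_{N'}=\ell\,\mathcal H_{N'}+O\big(e^{-N'}(\delta+|p|)^l\big),\qquad \ell=2z+O\big((\delta+|p|)^2\big),$$
for any fixed $l$.

Integrate this scalar equation along the true backward orbit of the point of the unstable graph over $(-i\eta_*,\theta)$. For $t\ge T/\delta$, (11) shows that $\mathcal H_{N'}$ is bounded and $\operatorname{Re}\ell\le-\delta$. Hence $|\mathcal H_{N'}|\le Ke^{-N'}\delta^{l-1}$ at time $-T/\delta$. The computation (13) then gives $|\mathcal H_{N'}|\le Ke^{-N'}\eta_*^{l-1}$ at time $-T'/\eta_*$.

By (10), replacing $\nu$ by $\nu_{N'}$ during the bounded scaled time $T'$ preserves this bound. Taking $l$ large, we obtain
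$$|R^u(-i\eta_*,\theta)-\eta_*^2(\kappa+w^u)|\le\tfrac12e^{-N'}.$$
The same holds for $R^s$. The choice of $L$ finishes the proof. ∎

## 7. Proof of Theorem 1

In this section, negligible means negligible at scale $\delta$.

**Step 1: return to the original coordinates.** Let $|\operatorname{Im}\theta|\le1/4$. On the line $r\mapsto(r\cos\theta,r\sin\theta,\delta\tanh\beta u)$ we have
$$\delta^{-2}\mathcal H_N=(r/\delta)^2-\kappa\cosh^{-2}\beta u+O(\delta).$$
So $\mathcal H_N$ has a simple zero near $r=\delta\sqrt\kappa/\cosh\beta u$. Let $z_N,\theta_N$ be the $N$-coordinates of this point, and let $j_N=\partial_r\mathcal H_N$ there. These functions are holomorphic for complex $|\delta|<c/N$, and
$$z_N=\delta\tanh\beta u+O(\delta^3),\qquad\theta_N=\theta+O(\delta^2),\qquad j_N=\frac{2\delta\sqrt\kappa}{\cosh\beta u}(1+O(\delta)).$$

The true manifolds meet the line negligibly close to this point. The function $R-R^s(z,\theta)$ of the $N$-coordinates vanishes at the stable intersection and equals $\Delta$ at the unstable one. Between them its $r$-derivative is $j_N$, up to a negligible term. Thus (14) and (8) give
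$$D=\frac{P(z_N)}{j_N}\Big[\bar\Delta+2\operatorname{Re}\big(C_NH(0)e^{im\xi_N}\big)\Big]+O\big(e^{-cN}\mathcal E(1+|C_N|)\big),\tag{18}$$
where $\xi_N=\theta_N+\Theta(z_N)$. Since $\varpi=O(\delta^{-2})$, the map $\theta\mapsto\xi_N$ is a rotation plus $O(\delta)$ on the strip. In particular it is a diffeomorphism of the real circle.

Define $V_N$ by
$$\frac{2H(z_N)e^{im\theta_N}}{j_N}=\mathcal E\,\delta^{\chi_N}e^{im(\theta+\alpha u/\delta)}\,V_N .\tag{19}$$
Explicitly,
$$V_N=\frac{2\delta}{j_N}\exp\Big(im(\theta_N-\theta)+G(z_N)+\sum_\pm e_\pm\log\frac{i(z_N-z_\pm)}\delta-\frac{im\alpha}{2\beta\delta}(2\beta u+i\pi)\Big).$$
We have $\log\big(i(\tanh\beta u+1)\big)-\log\big(i(\tanh\beta u-1)\big)=2\beta u+i\pi$. By (7), the poles at $\delta=0$ therefore cancel. So $V_N$ is bounded and holomorphic for $|\delta|<c/N$, and $V_{N+1}-V_N$ is negligible.

At $\delta=0$, the function $V_N$ is independent of $\theta$ and of $N$. By the limit following (8), its modulus there is $\kappa^{-1/2}\cosh^{1+2/\beta}\beta u$.

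**Step 2: compare consecutive orders.** Formula (18) for $N$ and for $N+1$ describes the same function $D$. By Lemmas 2 and 3, the relative changes in $P(z_N)$, $j_N$ and $H(z_N)e^{im\theta_N}$ are negligible. Multiply both formulas by $j_N/P(z_N)$, and take the $m$-th Fourier coefficient in the variable $\xi_N$. This gives
$$|C_{N+1}-C_N|\le Ke^{-cN}(1+|C_N|+|C_{N+1}|).$$

For one fixed large $N_0$, Lemmas 6 and 7 bound $C_{N_0}$ uniformly in $\delta$ and $\nu$. Since $\sum e^{-cN}$ converges, all $C_N$ with $N_0\le N<c/\delta$ are uniformly bounded. Consequently, for real $0<\delta<c/N$,
$$C_N-\tilde C_N=O(e^{-cN}),\qquad\tilde C_{N+1}-\tilde C_N=O(e^{-cN}).\tag{20}$$
So (18) holds with $\tilde C_N$ in place of $C_N$ and with error $O(e^{-cN}\mathcal E)$. In its main term, only $\bar\Delta$ now depends on $\nu$.

**Step 3: the constant term.** Take $u=0$. At $\nu_+$ we have $\min_\theta D=0$, and at $\nu_-$ we have $\max_\theta D=0$. Hence
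$$\bar\Delta(\nu_\pm)=\pm2S|\tilde C_N|+O(e^{-cN}S).\tag{21}$$
Since $\partial_\nu D\ge c$, it follows that $\nu_+-\nu_-=O(\mathcal E)$.

By Lemma 4, $\partial^2_\nu D=O(1/\delta)$. So $D(\nu_0)$ differs from the average of $D(\nu_+)$ and $D(\nu_-)$ by $O(\mathcal E^2/\delta)$. Therefore $\bar\Delta(\nu_0)=O(e^{-cN}S)$, and for all $|u|\le U$,
$$D(\nu_0)=\mathcal E\operatorname{Re}\big[\delta^{\chi_N}e^{im(\theta+\alpha u/\delta)}\tilde C_NV_N\big]+O(e^{-cN}\mathcal E).\tag{22}$$

**Step 4: parts (a) and (b).** At the equilibria of $Y_N$, the inverse Jacobian is $O(1/\delta)$, and the eigenvalues are close to the distinct numbers $0,\pm i\alpha$. So the true equilibria and their eigenvalues differ negligibly from those of $Y_N$. By (7), $\chi-\chi_N$ is negligible.

Now take $N=N(\delta)$. Lemma 1 applied to $\nu_N$ and $\chi_N$, together with (10), proves (a).

By (20), Lemma 1 also applies to $\tilde C_NV_N$. In (22), replace $\chi_N$ by $\chi$. Define $A$ as $\tilde C_NV_N$ plus the resulting error divided by $\mathcal E\delta^\chi e^{im(\theta+\alpha u/\delta)}$. The added term is $O(e^{-c/\delta})$, so $A$ is Gevrey. Its leading coefficient has the stated form, with
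$$C=\lim_{N\to\infty}\tilde C_N(0).$$

For any $|\nu|\le\sigma_0\delta$, put $B=\int_0^1\partial_\nu D(\nu_0+t(\nu-\nu_0))\,dt$. Define $B_N$ in the same way from $D_N$ and $\nu_N$. By Lemma 4, $B_N$ is bounded and holomorphic in $(\sigma,\delta)$, and $B-B_N$ is negligible. Lemma 1 shows that $B$ is Gevrey. This proves (b).

**Step 5: parts (c) and (d).** At $u=\theta=0$, formulas (18), (19) and (21) give
$$D(\nu_+)-D(\nu_-)=2\mathcal E\,|\delta^{\chi}\tilde C_NV_N|+O(e^{-cN}\mathcal E).$$
Up to the same error, the left side equals $(\nu_+-\nu_-)\,\partial_\nu D_N(\nu_N)$. By Lemma 4, $\partial_\nu D_N(\nu_N)=\sqrt\kappa I/\beta+O(\delta)$, and it is holomorphic in $\delta$. Lemma 1 applied to $2\tilde C_NV_N/\partial_\nu D_N(\nu_N)$ proves (c).

Suppose $C\ne0$. By (18) and Cauchy's estimates, $j_ND/(SP(z_N))$ is exponentially $C^2$-close to
$$\text{const}+2|\tilde C_N|\cos(m\xi_N+\text{const}),$$
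and $|\tilde C_N|\to|C|$. It thus has exactly two critical points in each period $2\pi/m$, both nondegenerate. For $\nu_-<\nu<\nu_+$ it takes both signs, and at $\nu_\pm$ one of its extreme values is zero. This gives the counts in (d). The implicit function theorem for $D=\partial_\theta D=0$ gives the analyticity of $\nu_\pm$.

**Step 6: part (e).** After our time change, $X_{\mu,0}$ preserves the form $(\alpha+\alpha_3z)\,dx\,dy\,dz$. Each of the two curves in a section bounds an invariant disc. By the divergence theorem, the signed flux between the curves is zero. Since $\dot z>0$ there, the curves meet, so $0\in[\nu_-,\nu_+]$.

By (10), $\nu_N$ is then negligible. By Lemma 2, the invariant density in $N$-coordinates is $\alpha+\alpha_3z$ plus a negligible term. The flux identity on the plane $z=0$ of these coordinates reads
$$\int_0^{2\pi}\Delta(0,\theta)\big(\alpha v(0)+\text{negligible}\big)\,d\theta=0,\qquad v(0)\asymp\delta^2 .$$
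Hence $\bar\Delta=O(e^{-N}S)$ at $\nu=0$. By (18) and Step 3, the values of $D$ at $\nu=0$ and at $\nu=\nu_0$ differ by $O(e^{-c/\delta}\mathcal E)$. Since $\partial_\nu D\ge c$, part (e) follows. ∎

## 8. Proof of Theorem 2

**Analytic dependence.** Let $f$ depend affinely on finitely many parameters $\epsilon$ in a bounded box. Our constants depend on $f$ only through a bound for its norm.

The constructions of $\Phi_N$, $h_N$, $V_N$ and $\tilde C_N$, and those in Lemma 4, do not use reality. They are therefore holomorphic in complex $\epsilon$, with the same upper bounds. Estimate (20) is uniform for real $\epsilon$. The two-constants theorem, applied in one parameter at a time, extends
$$\tilde C_{N+1}-\tilde C_N=O(e^{-cN})$$
to a complex neighbourhood of the box that is independent of $N$ and $\delta$. By Lemma 1, $C$ and all $A_k$ are holomorphic on this neighbourhood, with
$$|A_k|\le K^{k+1}k!.\tag{23}$$
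Cauchy's estimates along lines show that $C$ is Lipschitz on bounded sets.

**The first variation.** We compute a Melnikov integral of the kind used in [1], for the family (4). Put
$$2\mathsf a=2+m+\frac{2+im\alpha_3}\beta,\qquad w=\frac{m\alpha}{2\beta\delta}.$$
At $\epsilon=0$ the field is rotation invariant. There $\Phi_N=\mathrm{id}$, $\nu_N=0$, $h_N=\kappa(\mu-z^2)$ and $G=0$. Hence
$$H(0)=\delta^{2+m-2\mathsf a}e^{-\pi w},\qquad V_N|_{u=0}=\kappa^{-1/2}.$$

Take $N=N(\delta)$, and evaluate $C_N$ at $\nu=\hat\nu(0,\mu)$. By the construction in Lemma 4, this is holomorphic in $\epsilon$ on a fixed disc and bounded by $e^{KN}$. It vanishes at $\epsilon=0$. By (20) and the two-constants theorem,
$$\partial_\epsilon(C_N-\tilde C_N)|_{\epsilon=0}=O(e^{-c/\delta}).$$
So the asymptotic series of $\partial_\epsilon C_N|_{\epsilon=0}$ is $\sqrt\kappa\sum_k\partial_\epsilon A_k(0,0)|_{\epsilon=0}\,\delta^k$.

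In the original time,
$$\dot{\mathcal H}=2z\mathcal H+2\nu R+2\epsilon\kappa zR^{1+m/2}\cos m\theta .$$
With $t$ denoting $\beta\delta$ times the original time, the unperturbed heteroclinic orbits are
$$z=\delta\tanh t,\qquad R=\frac{\kappa\delta^2}{\cosh^2t},\qquad\theta(t)=\theta-\frac{\alpha t}{\beta\delta}-\frac{\alpha_3}\beta\log\cosh t .$$
The variation of $\nu$ affects only the zeroth harmonic. The variation of $\Phi_N$ moves both surfaces equally to first order. Therefore
$$\partial_\epsilon\Delta_m(0)=\frac{\kappa^{2+m/2}\delta^{2+m}}\beta\int_{\mathbb R}\frac{\tanh t}{\cosh^{2\mathsf a}t}\,e^{-2iwt}dt .$$
Integrate by parts, and use the Beta integral
$$\int_{\mathbb R}\frac{e^{-2iwt}}{\cosh^{2\mathsf a}t}\,dt=\frac{2^{2\mathsf a-1}\,\Gamma(\mathsf a+iw)\Gamma(\mathsf a-iw)}{\Gamma(2\mathsf a)}.$$
The result is
$$\partial_\epsilon C_N|_{\epsilon=0}=-\frac{2\pi i\,\kappa^{2+m/2}(m\alpha/\beta)^{2\mathsf a}}{\beta\,\Gamma(2\mathsf a+1)}\cdot\frac{\Gamma(\mathsf a+iw)\Gamma(\mathsf a-iw)}{2\pi w^{2\mathsf a-1}e^{-\pi w}} .\tag{24}$$

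**Proof of (a).** By Stirling's formula, the last factor in (24) tends to $1$. So $\partial_\epsilon C|_{\epsilon=0}\ne0$, and $C\neq0$ for some member of (4). On the line joining this member to any other $f$, the function $C$ is analytic and not identically zero. This gives density, and continuity gives openness. For $\beta=1$ and $\nu=0$ the family (4) is divergence free, so the argument also works in that subspace.

**Proof of (b).** We use potential theory, in the spirit of Pérez-Marco [10]. The logarithm of the last factor in (24) has the Stirling series
$$\sum_{j\ge1}\frac{(-1)^{j+1}\mathsf B_{2j+1}(\mathsf a)}{j(2j+1)\,w^{2j}},$$
where the Bernoulli polynomials satisfy the classical limit
$$\frac{(2\pi)^{2j+1}|\mathsf B_{2j+1}(\mathsf a)|}{2\,(2j+1)!}\longrightarrow|\sin2\pi\mathsf a| .$$
Our hypothesis says that $2\mathsf a\notin\mathbb Z$, so this limit is nonzero. As a series in $\delta$, the Stirling series is therefore not of any Gevrey order below $1$. Taking the logarithm of a series with nonzero constant term preserves its Gevrey order. So $\sum_k\partial_\epsilon A_k(0,0)|_{\epsilon=0}\,\delta^k$ is not of any Gevrey order below $1$ either.

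Suppose (b) fails. Then there are $g\in(0,1)$, a constant $K$, and a compact set of real $\epsilon$ of positive measure on which $|A_k(0,0)|\le K^{k+1}(k!)^g$ for all $k$. This set is not polar. Apply the two-constants theorem with (23), on a neighbourhood of an interval containing this set and $0$. It gives a bound $K^{k+1}(k!)^{g'}$, with $g'<1$, on a disc around $\epsilon=0$. By Cauchy's estimate, $\partial_\epsilon A_k(0,0)|_{\epsilon=0}$ satisfies a bound of the same form, a contradiction. ∎
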